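\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering,letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Kobs}{K_{\mathrm{obs}}}
\newcommand{\robs}{r_{\mathrm{obs}}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{A Short Proof that Bistable Lattice Waves\\
Recover after Passing an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman, Hupkes and Van Vleck proved that a planar travelling wave of a
bistable lattice differential equation on $\Z^2$ passes a finite,
directionally convex obstacle and then regains both its shape and its phase.
We give a short, self-contained proof. A Lyapunov functional for the
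pointwise phase of the solution replaces the second order sub and
super-solutions of the original argument, and a compactness argument replaces
its spreading theorem. The proof needs neither the spectral hypothesis nor the
restriction to rational directions in the original statement.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\Lambda$ be the square lattice $\Z^2$ with finitely many sites deleted,
and let $\Delta_\Lambda$ be the Laplacian of the resulting nearest neighbour
graph. We study the lattice differential equation (LDE)
\begin{equation}
\label{eq:lde}
\dot u_x(t) = [\Delta_\Lambda u(t)]_x + g\big(u_x(t)\big),
\qquad x \in \Lambda,
\end{equation}
where $g$ is bistable, for instance $g(u) = u(1-u)(u-a)$ with $0<a<1$. When
no sites are deleted, \eqref{eq:lde} has planar waves $\Phi(x\cdot n + ct)$
that connect the stable states $0$ and $1$. The main theorem of Hoffman,
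Hupkes and Van Vleck \cite[Thm.~2.3]{HHV} gives conditions under which the
obstructed problem has a solution $U$, defined for all $t\in\R$, with
\[
\sup_{x \in \Lambda} |U_x(t) - \Phi(x\cdot n + ct)| \to 0,
\qquad t \to \pm\infty .
\]
This is the lattice counterpart of a PDE theorem of Berestycki, Hamel and
Matano \cite{BHM}. The hard part is that the same translate of the wave
appears in both limits. Our aim is to prove the theorem by elementary means.

\subsection*{Stability of Waves}

The one-dimensional theory of lattice waves was developed by Mallet-Paret
\cite{MP}. On $\Z^2$, stability under small perturbations was obtained in
\cite{HHVstab} for rational directions, using Green's functions. Large
localized perturbations were treated in \cite{HHV}, again for rational
directions and under a spectral condition. Juki\'c and Hupkes \cite{JH1,JH2}
later described the evolution of front-like data on the unobstructed lattice
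by a discrete curvature flow, first in the horizontal direction and then in
rational directions. For the obstacle theorem we know of no proof other than
the original one.

The closest precedent for our method is a recent paper of Sheng \cite{Sheng}
on obstacles for PDEs with a spatially periodic reaction term. There the
solution is first bounded in terms of time shifts of the front. Localized
phase perturbations are then shown to decay by a dissipation estimate with a
positive adjoint weight, and a comparison argument concludes. The idea of
recovering the phase by such an estimate is thus already in \cite{Sheng},
although the results there do not cover LDEs. Adjoint weights also underlie
the general relative entropy method \cite{MMP}, which was combined with Nash
inequalities to study fronts in \cite{AHR}. What we add is a nonlinear
dissipation formula on the lattice, where there is no spatial chain rule,
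together with a truncation that lets us apply it directly to the solution.

\subsection*{The Program}

As in \cite{BHM,HHV}, we construct $U$, show that it tends to $1$ at every
site, and show that it returns to the wave. Each of these steps becomes
shorter.

\paragraph{Pre-interaction regime}
The construction in \cite{HHV} uses two counter-propagating waves and sharp
asymptotics for their tails. We only use that the error which the obstacle
induces in the planar wave is integrable in time. The barriers of Fife and
McLeod \cite{FM} then produce $U$ as a limit in $\ell^\infty$. Its behaviour
at spatial infinity is inherited from the approximations.

\paragraph{Post-interaction regime: rest state}
In \cite{HHV} a lattice version of the spreading theorem of Aronson and
Weinberger \cite{AW} is proved by gluing waves of all directions. This
requires smooth dependence of the waves on the direction and the
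nonlinearity, which is obtained by Lin's method. We move a large disc around
the obstacle and argue by compactness, with one wave at a time.

\paragraph{Post-interaction regime: convergence to the wave}
The core of \cite{HHV} is a sub-solution built from a modified heat kernel
and fifty-five auxiliary functions. We instead write the solution, up to a
small correction, as $\Phi(x\cdot n + ct + \gamma_x(t))$ and find a Lyapunov
functional for the phase $\gamma$. As motivation, consider the model equation
$\gamma_t = \gamma_{yy} + \alpha\gamma_y + \beta\gamma_y^2$. Its localized
solutions satisfy
\[
\frac{d}{dt}\int F(\gamma)\,dy
 = -\int \big[F''(\gamma) - \beta F'(\gamma)\big]\gamma_y^2\,dy .
\]
The drift has disappeared, and the right side has a sign if $F$ grows at a
large exponential rate, as in the Cole--Hopf transformation.
Lemma~\ref{lem:diss} is a lattice version of this computation. It involves no
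expansion in differences of $\gamma$. In particular, the transverse drift and
diffusion coefficients are never computed, so no spectral condition arises.

\subsection*{Organization}

The theorems are stated in \S\ref{sec:mr} and the standard tools are
collected in \S\ref{sec:prlm}. Stationary states are treated in
\S\ref{sec:spread} and the Lyapunov functional in \S\ref{sec:large}. We
construct $U$ in \S\ref{sec:ent}, finish the proof in \S\ref{sec:pmr} and
comment on its scope in \S\ref{sec:disc}.

\paragraph{Reader's guide}
No result from the cited papers is used without proof. A reader who accepts
the known one-dimensional facts in Proposition~\ref{prp:wave} can skip
\S\ref{sec:prlm:wave}.

\section{Main Results}
\label{sec:mr}

Sums over $v$ run over the four vectors $(\pm1,0)$ and $(0,\pm1)$. For a
finite set $\Kobs\subset\Z^2$ we put $\Lambda = \Z^2\setminus\Kobs$ and
\[
[\Delta_\Lambda u]_x = \sum_{v:\ x+v\in\Lambda} (u_{x+v} - u_x),
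\qquad \Delta = \Delta_{\Z^2}.
\]
The set $\partial\Lambda$ consists of the sites of $\Lambda$ with a neighbour
in $\Kobs$. We write $\norm{\cdot}$ for supremum norms and $d$ for Euclidean
distance. Solutions of \eqref{eq:lde} are $C^1$ maps from a time interval into
$\ell^\infty(\Lambda)$, and they are called entire if that interval is $\R$.

\subsection{Homogeneous Lattice}

We use the following hypotheses, in which $n\in\R^2$ is a unit vector and
$\sigma_v = v\cdot n$.
\begin{itemize}
\item[(Hg)] The function $g\in C^2(\R)$ vanishes at $0$, at $1$ and at some
$a\in(0,1)$. It is positive on $(-\infty,0)\cup(a,1)$ and negative on
$(0,a)\cup(1,\infty)$. Both $g'(0)$ and $g'(1)$ are negative.
\item[(H$\Phi)_n$] There are $c>0$ and $\Phi\in C^1(\R)$ with
$\Phi(-\infty)=0$, $\Phi(+\infty)=1$ and
\begin{equation}
\label{eq:wave}
c\Phi'(\xi) = \sum_v \big[\Phi(\xi+\sigma_v) - \Phi(\xi)\big]
 + g\big(\Phi(\xi)\big), \qquad \xi\in\R .
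\end{equation}
\end{itemize}
Equation \eqref{eq:wave} says that
\[
\phi_x(t) = \Phi(x\cdot n + ct)
\]
solves \eqref{eq:lde} on $\Z^2$. In the arXiv version of \cite{HHV}, the
interval $(-\infty,0)$ in (Hg) is printed as $(-\infty,-1)$. We read this as a
misprint, since that paper uses $0<\Phi<1$ throughout. In the proof of
Theorem~\ref{thm:obs}, the sign conditions outside $[0,1]$ serve only to show
that wave profiles take values in $[0,1]$.

\begin{thm}
\label{thm:stab}
Assume (Hg) and (H$\Phi)_n$ for some unit vector $n$. Let $u$ solve
\eqref{eq:lde} with $\Lambda=\Z^2$ for $t\ge0$, and suppose that
$u_x(0)-\phi_x(0)\to0$ as $|x|\to\infty$. Then $\norm{u(t)-\phi(t)}\to0$ as
$t\to\infty$.
\end{thm}

\subsection{Obstructed Lattice}

The conditions on the obstacle are those of \cite{HHV}.
\begin{itemize}
\item[(HK1)] The set $\Kobs$ is finite and the nearest neighbour graph on
$\Lambda$ is connected.
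\item[(HK2)] There is a line $\ell\subset\R^2$ such that
$d(x',\ell)\le d(x,\ell)$ whenever $x\in\Lambda$ and $x'\in\Kobs$ are
neighbours.
\end{itemize}

\begin{thm}
\label{thm:obs}
Assume (Hg), (HK1), (HK2), and (H$\Phi)_n$ for every unit vector $n$. Fix any
direction $n$ and let $\phi$ be the corresponding wave. Then \eqref{eq:lde} has
exactly one entire solution $U$ with
\begin{equation}
\label{eq:back}
\sup_{x\in\Lambda}|U_x(t)-\phi_x(t)|\to0, \qquad t\to-\infty .
\end{equation}
It satisfies $0<U_x(t)<1$ and $\dot U_x(t)>0$ for all $x\in\Lambda$ and
$t\in\R$, as well as
\begin{align}
\label{eq:fwd}
\sup_{x\in\Lambda}|U_x(t)-\phi_x(t)| &\to0, \qquad t\to+\infty,\\
\label{eq:space}
\sup_{t\in\R}|U_x(t)-\phi_x(t)| &\to0, \qquad |x|\to\infty .
\end{align}
\end{thm}

These are Theorems 2.2 and 2.3 of \cite{HHV} with two hypotheses removed.
There, $n=(\cos\zeta_*,\sin\zeta_*)$ must have rational slope and must satisfy
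the spectral condition $(HS)_{\zeta_*}$.

\section{Preliminaries}
\label{sec:prlm}

From now on (Hg) holds and $\Kobs$ is finite. Except in \S\ref{sec:spread}, we
fix a direction $n$ and a pair $(c,\Phi)$ as in (H$\Phi)_n$. By
\eqref{eq:wave}, $\Phi$ is $C^2$ and $\Phi'$, $\Phi''$ are bounded. We write
\[
\J_\Lambda[u] = \dot u - \Delta_\Lambda u - g(u), \qquad \J = \J_{\Z^2},
\]
and let $\ell^\infty_0\subset\ell^\infty$ be the closed subspace of sequences
that vanish at infinity. We also fix $\mu>0$ and $0<\delta<1/6$, depending
only on $g$, such that
\begin{equation}
\label{eq:mu}
g'\le-2\mu \quad\text{on } [-3\delta,3\delta]\cup[1-3\delta,1+3\delta].
\end{equation}
The following facts go back to \cite{MP}. An elementary proof is given in
\S\ref{sec:prlm:wave}.

\begin{prop}
\label{prp:wave}
We have $\Phi'>0$ and $\int_0^\infty(1-\Phi)<\infty$. There are a positive
function $\Psi\in C^1(\R)$ and a constant $\kappa>0$ such that
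\begin{equation}
\label{eq:adj}
-c\Psi'(\xi) = \sum_v\big[\Psi(\xi-\sigma_v)-\Psi(\xi)\big]
 + g'\big(\Phi(\xi)\big)\Psi(\xi),
\qquad
\frac{|\Phi''|}{\Phi'} + \frac{|\Psi'|}{\Psi}\le\kappa .
\end{equation}
\end{prop}

\subsection{Comparison and barriers}

\begin{lem}
\label{lem:cmp}
Let $w\in C^1([t_0,t_1];\ell^\infty(\Lambda))$ satisfy $w(t_0)\ge0$ and
$\dot w\ge\Delta_\Lambda w+bw$, where $b=b_x(t)$ is bounded. Then $w\ge0$. If
$\Lambda$ is connected and $w(t_0)\ne0$, then $w_x(t)>0$ for all $x$ and all
$t>t_0$. In particular, this applies to $w=u^+-u^-$ when
$u^+(t_0)\ge u^-(t_0)$ and $\J_\Lambda[u^+]\ge\J_\Lambda[u^-]$.
\end{lem}

\begin{proof}
Put $C=4+\sup|b|$ and $y=e^{Ct}w$. Then $\dot y\ge(\Delta_\Lambda+b+C)y$, and
this matrix has non-negative entries and row sums at most $2C$. The negative
part of $y$ thus obeys $\norm{y_-(t)}\le2C\int_{t_0}^t\norm{y_-}$ and vanishes
by Gronwall's inequality. Consequently $\dot y_x\ge0$, and $\dot y_x\ge y_{x'}$
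for each neighbour $x'\in\Lambda$ of $x$. So positivity at a site persists and
passes instantly to its neighbours.
\end{proof}

\begin{lem}
\label{lem:loc}
If a solution $u$ of \eqref{eq:lde} has $u(t_0)-\phi(t_0)\in\ell^\infty_0$ for
some $t_0$, then $u_x(t)-\phi_x(t)\to0$ as $|x|\to\infty$, uniformly on compact
time intervals.
\end{lem}

\begin{proof}
Let $w=u-\phi$ and let $N(t)=\limsup_{|x|\to\infty}|w_x(t)|$ be its norm in
$\ell^\infty/\ell^\infty_0$. Outside a finite set we have
$\dot w=\Delta w+g(u)-g(\phi)$. Hence $N(t)\le C|\int_{t_0}^tN|$ on compact
intervals, and $N\equiv0$. The limit is locally uniform because
$t\mapsto w(t)\in\ell^\infty$ is continuous.
\end{proof}

Choose $A>0$ so large that
\begin{equation}
\label{eq:A}
g'(s)+2\mu\le\tfrac12A\Phi'(\xi)
\qquad\text{whenever } |s-\Phi(\xi)|\le2\delta .
\end{equation}
This is possible because the left side is non-positive unless
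$\delta\le\Phi(\xi)\le1-\delta$, and $\Phi'$ has a positive minimum on that
compact set. Put $C_*=1+A\norm{\Phi'}/\mu$. The next lemma is the construction
of \cite{FM} with a forcing term.

\begin{lem}
\label{lem:fm}
Let $r\ge0$ be continuous on $I=[t_0,t_1]$ or $I=[t_0,\infty)$. Let $z_0\ge0$
and suppose that $z_0+\int_Ir\le\epsilon\le\delta$. Define $z$ and $Z$ by
\begin{equation}
\label{eq:z}
\dot z=-\mu z+r,\quad z(t_0)=z_0, \qquad\quad \dot Z=Az,\quad Z(t_0)=0 .
\end{equation}
Then $0\le z\le\epsilon$ and $0\le Z\le A\epsilon/\mu$ on $I$, and the functions
$W^\pm_x(t)=\Phi\big(x\cdot n+ct\pm Z(t)\big)\pm z(t)$ satisfy
\[
\pm\J[W^\pm]\ge r, \qquad \norm{W^\pm(t)-\phi(t)}\le C_*\epsilon .
\]
\end{lem}

\begin{proof}
The bounds follow from $z\ge0$ and
$z(t)+\mu\int_{t_0}^tz=z_0+\int_{t_0}^tr$. With $\xi=x\cdot n+ct\pm Z$ and some
$s$ within $\delta$ of $\Phi(\xi)$, we obtain from \eqref{eq:wave} and
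\eqref{eq:A} that
\[
\pm\J[W^\pm]_x=Az\Phi'(\xi)+\dot z-g'(s)z\ge\dot z+2\mu z\ge r. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prp:wave}}
\label{sec:prlm:wave}

Write $Sq=\sum_vq(\cdot+\sigma_v)$ and $B=4+\max_{[0,1]}|g'|$, and note that the
shifts $\sigma_v$ come in opposite pairs. We need a Harnack inequality of a
type that is familiar for lattice waves; see \cite{MP,CG}.

\begin{lem}
\label{lem:harnack}
There is a constant $C$ with the following property. If $0\le q\in C^1(\R)$
satisfies either $cq'\ge\frac12Sq-Bq$ on $\R$ or $-cq'\ge\frac12Sq-Bq$ on $\R$,
then $q(\xi+h)\le Cq(\xi)$ for all $\xi\in\R$ and $|h|\le1$. In particular,
$q>0$ or $q\equiv0$.
\end{lem}

\begin{proof}
By reflection we may assume the first inequality. Let
$\sigma=\max_v\sigma_v\ge1/\sqrt2$. The function $y=e^{B\xi/c}q$ is
non-decreasing, and $cy'(\xi)\ge\frac12e^{-B\sigma/c}y(\xi+\sigma)$. Integration
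over $[\xi-\sigma/2,\xi]$ gives
$cy(\xi)\ge\frac\sigma4e^{-B\sigma/c}y(\xi+\sigma/2)$. Now apply this three times
and use the monotonicity of $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:wave}]
\emph{The profile.} Evaluating \eqref{eq:wave} at a maximum above $1$ or a
minimum below $0$ contradicts (Hg), so $0\le\Phi\le1$. For monotonicity we use
the sliding method \cite{BN}. Choose $R$ with $\Phi\le\delta$ on
$(-\infty,-R]$ and $\Phi\ge1-\delta$ on $[R,\infty)$. For $h>0$, the function
$w_h=\Phi(\cdot+h)-\Phi$ vanishes at $\pm\infty$ and solves
\[
cw_h'=Sw_h-4w_h+g\big(\Phi(\cdot+h)\big)-g(\Phi).
\]
At a negative global minimum $\xi$ of $w_h$ we have $\Phi(\xi+h)<\Phi(\xi)$ and
$g(\Phi(\xi+h))\le g(\Phi(\xi))$. By \eqref{eq:mu} this forces
$\Phi(\xi)>\delta$ and $\Phi(\xi+h)<1-\delta$, so $-R<\xi<\xi+h<R$. The set
$\{h>0:w_h\ge0\}$ therefore contains $[2R,\infty)$, and it is closed in
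$(0,\infty)$. It is also open. Indeed, $w_h\ge0$ implies $w_h>0$ by
Lemma~\ref{lem:harnack}, since $\Phi$ is not periodic. For $h'$ near $h$ we
then have $w_{h'}>0$ on $[-R,R]$, which excludes a negative minimum.

Hence $\Phi'\ge0$. With $b=g'(\Phi)-4$ we have $c\Phi''=S\Phi'+b\Phi'$, so
Lemma~\ref{lem:harnack} shows that $\Phi'>0$ and that $\Phi''/\Phi'$ is bounded.
Integrating \eqref{eq:wave} gives $\int_0^Xg(\Phi)\le c+4$ for all $X>0$. Since
$g(\Phi)\ge2\mu(1-\Phi)$ near $+\infty$, the function $1-\Phi$ is integrable
there.

\emph{The adjoint solution.} For measurable $q\ge0$ define the non-negative
functions
\[
Pq=Sq+(b+B)q, \qquad
[Gq](\xi)=\frac1c\int_\xi^\infty e^{-B(s-\xi)/c}q(s)\,ds .
\]
Since $P$ is symmetric and $P\Phi'=c\Phi''+B\Phi'$, Tonelli's theorem gives
\[
\int(PGq)\,\Phi'=\int(Gq)\,P\Phi'=\int q\,\Phi' .
\]
For $k\ge2$ let $\theta_k=1-1/k$, and let $\chi_k\ge0$ be continuous, non-zero
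and supported in $[k,k+1]$. Put $h_k=\sum_{j\ge0}(\theta_kPG)^j\chi_k$ and
$q_k=Gh_k$. Then $\int q_kP\Phi'=k\int\chi_k\Phi'<\infty$, so $q_k$ is finite
almost everywhere. By the form of $G$, it is then finite and continuous
everywhere. Thus $h_k=\theta_kPq_k+\chi_k$ is continuous, $q_k$ is $C^1$, and
\[
-cq_k'+Bq_k=\theta_kPq_k+\chi_k .
\]
By Lemma~\ref{lem:harnack}, $q_k>0$ and $|q_k'|\le Cq_k$ on $(-\infty,k)$, with
$C$ independent of $k$. A subsequence of $q_k/q_k(0)$ therefore converges
locally uniformly to a positive function $\Psi$. It solves
$-c\Psi'=S\Psi+b\Psi$ and has $|\Psi'|\le C\Psi$.
\end{proof}

\section{Spreading}
\label{sec:spread}

In this section we assume (H$\Phi)_n$ for every $n$ and write $(c_n,\Phi_n)$
for a wave in the direction $n$. Recall that $\delta$ does not depend on $n$.

\begin{prop}
\label{prp:stat}
Assume (HK2). Let $V:\Lambda\to[0,1]$ satisfy $\Delta_\Lambda V+g(V)=0$, and
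suppose that the set $\Omega=\{x\in\Lambda:V_x\le1-\delta\}$ is disjoint from
some half-plane. Then $V\equiv1$.
\end{prop}

The only tool is Lemma~\ref{lem:fm} with $r=0$ and $z_0=\delta$. For each $n$ and
$t_0$ it provides a sub-solution
\begin{equation}
\label{eq:sub}
\Phi_n\big(x\cdot n+c_nt-Z(t)\big)-\delta e^{-\mu(t-t_0)}, \qquad t\ge t_0,
\end{equation}
on $\Z^2$. It tends to $1$ at each site, because $c_n>0$ and $Z$ is bounded. In
the first step we touch $\Omega$ with a large disc and pass to a half-plane in
the limit. A similar device is used for spreading problems in \cite{Rossi}.

\begin{lem}
\label{lem:finite}
In the setting of Proposition~\ref{prp:stat}, the set $\Omega$ is finite.
\end{lem}

\begin{proof}
We may assume $\Omega\ne\emptyset$. We claim that there is an integer $k\ge1$
such that $d(p,\Omega)\ne k$ for all $p\in\R^2$ with $|p|\ge2k$. This suffices.
Indeed, $d(\cdot,\Omega)$ is continuous on the connected set $\{|p|\ge2k\}$ and
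exceeds $k$ deep inside the given half-plane. So it exceeds $k$ on the whole
set, which therefore does not meet $\Omega$.

If the claim fails, then for each $k$ there are $p_k\in\R^2$ and $x_k\in\Omega$
with $|p_k|\ge2k$ and $|p_k-x_k|=d(p_k,\Omega)=k$. In particular $|x_k|\ge k$.
Along a subsequence, $n_k=(p_k-x_k)/k$ tends to a unit vector $n$, and
$V_{x_k+y}$ tends to a limit $V^*_y\in[0,1]$ for every $y\in\Z^2$. This limit
solves $\Delta V^*+g(V^*)=0$ on $\Z^2$ and has $V^*_0\le1-\delta$. If
$y\cdot n>0$, then for large $k$
\[
|x_k+y-p_k|^2=k^2-2k\,y\cdot n_k+|y|^2<k^2 ,
\]
so $x_k+y\notin\Omega$. Hence $V^*_y\ge1-\delta$ whenever $y\cdot n>0$. Choose
$t_0$ with $\Phi_n(c_nt_0)\le\delta$. Then \eqref{eq:sub} lies below $V^*$ at
time $t_0$, and therefore at all later times. This gives $V^*\equiv1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:stat}]
Write $\ell=\{x:x\cdot n=\vartheta\}$ with $|n|=1$. As in \cite[\S7]{HHV}, we
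fold a wave along $\ell$ and set
\[
W_x(t)=\Phi_n\big(d(x,\ell)+c_nt-Z(t)\big)-\delta e^{-\mu(t-t_0)} .
\]
Replacing $d(x,\ell)$ by $x\cdot n-\vartheta$ or by $\vartheta-x\cdot n$ gives two
sub-solutions of the form \eqref{eq:sub}, since \eqref{eq:wave} and
\eqref{eq:A} are invariant under translations of the profile and under
$n\mapsto-n$. The function $W$ is their maximum, and at each site it agrees
with one of them for all $t$. Hence $\J[W]\le0$. By (HK2),
\[
\J_\Lambda[W]_x=\J[W]_x+\sum_{v:\ x+v\in\Kobs}(W_{x+v}-W_x)\le0,
\qquad x\in\Lambda .
\]
For sufficiently negative $t_0$ we have $W(t_0)\le0$ on the finite set $\Omega$,
while $W(t_0)\le1-\delta<V$ on the rest of $\Lambda$. Thus $V\ge W(t)$ for all
$t\ge t_0$, and we let $t\to\infty$.
\end{proof}

\section{Large Disturbances}
\label{sec:large}

This section contains the main step. We allow an integrable residual, which
will account for the obstacle in \S\ref{sec:pmr}.

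\begin{prop}
\label{prp:large}
Suppose that $u\in C^1([0,\infty);\ell^\infty(\Z^2))$ has the following
properties.
\begin{itemize}
\item[(a)] The function $r(t)=\norm{\J[u](t)}$ is integrable on $[0,\infty)$.
\item[(b)] We have $u(t)-\phi(t)\in\ell^\infty_0$ for every $t\ge0$.
\item[(c)] We have $\limsup_{t\to\infty}\sup_xu_x(t)\le1$ and
$\liminf_{t\to\infty}\inf_xu_x(t)\ge0$.
\end{itemize}
Then $\norm{u(t)-\phi(t)}\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Here $r=0$, and (b) is Lemma~\ref{lem:loc}. Property (c) follows from (Hg) by
comparison with spatially constant solutions.
\end{proof}

\subsection{The phase}

Let $u$ be as in Proposition~\ref{prp:large} and fix $\epsilon>0$ with
$(C_*+2)\epsilon\le\delta$. Choose $t_0$ so that
$\int_{t_0}^\infty r\le\epsilon/2$ and $\sup_xu_x(t_0)<1+\epsilon/2$. Let $z$, $Z$
and $W^+$ be given by Lemma~\ref{lem:fm} on $[t_0,\infty)$ with $z_0=\epsilon/2$,
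so that $0<z\le\epsilon$. By \eqref{eq:mu} we have
$\J[1+z]\ge\dot z+2\mu z\ge r$. Lemma~\ref{lem:cmp} thus gives $u_x-z<1$ for all
$x$ and all $t\ge t_0$. We can therefore define $\xi_x(t)$, $\eta_x(t)$ and the
phase $\gamma_x(t)\ge0$ by
\begin{equation}
\label{eq:gamma}
\xi_x=x\cdot n+ct+Z, \qquad
\Phi(\eta_x)=\max\{u_x-z,\ \Phi(\xi_x)\}, \qquad
\gamma_x=\eta_x-\xi_x .
\end{equation}
Each $\gamma_x$ is locally Lipschitz, and it is $C^1$ where it is positive. If
$\gamma_x>0$, then $u_x-\phi_x>z$. The decay in (b) is locally uniform in $t$ by
continuity. So on a compact time interval all but finitely many $\gamma_x$
vanish identically, and all sums below are finite.

\begin{lem}
\label{lem:phase}
Whenever $\gamma_x(t)>0$, we have
\[
\Phi'(\eta_x)\big(\dot\gamma_x+\tfrac12\dot Z\big)
\le\sum_v\int_{\gamma_x}^{\gamma_{x+v}}\Phi'(\xi_x+\sigma_v+s)\,ds .
\]
\end{lem}

\begin{proof}
We have $u_x=\Phi(\eta_x)+z$ and $u_{x+v}\le\Phi(\eta_{x+v})+z$. Using
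$\J[u]\le r$ and \eqref{eq:z}, and then \eqref{eq:A}, we find
\begin{align*}
\Phi'(\eta_x)(c+\dot Z+\dot\gamma_x)=\dot u_x-\dot z
&\le[\Delta u]_x+g(u_x)+\mu z\\
&\le\sum_v\big[\Phi(\eta_{x+v})-\Phi(\eta_x)\big]+g\big(\Phi(\eta_x)\big)
 +\tfrac12\dot Z\,\Phi'(\eta_x).
\end{align*}
Subtracting \eqref{eq:wave} at $\xi=\eta_x$ gives
\[
\Phi'(\eta_x)\big(\dot\gamma_x+\tfrac12\dot Z\big)
\le\sum_v\big[\Phi(\eta_{x+v})-\Phi(\eta_x+\sigma_v)\big].
\]
This is the claim, since $\xi_{x+v}=\xi_x+\sigma_v$.
\end{proof}

\subsection{The Lyapunov functional}

With $\Psi$ and $\kappa$ from Proposition~\ref{prp:wave}, we put
\[
m=\Psi\Phi', \qquad f(s)=\kappa^{-1}(e^{\kappa s}-1), \qquad
H_x(s)=\Psi(\xi_x+s)f(s), \qquad s\ge0 .
\]
Note that $f(s)\ge s$ and $f'=1+\kappa f$. The bound in \eqref{eq:adj} gives
\begin{equation}
\label{eq:H}
m'(\xi_x+s)f(s)\le m(\xi_x+s)f'(s), \qquad H_x'(s)\ge\Psi(\xi_x+s)>0 .
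\end{equation}
The functional and its dissipation are
\begin{align*}
E(t)&=\sum_x\int_0^{\gamma_x}m(\xi_x+s)f(s)\,ds,\\
D(t)&=\sum_{x,v}\int_{\gamma_x}^{\gamma_{x+v}}
 \Phi'(\xi_x+\sigma_v+s)\big[H_x(s)-H_x(\gamma_x)\big]\,ds .
\end{align*}
Since $H_x$ is increasing, every term of $D$ is non-negative, whichever of
$\gamma_x$ and $\gamma_{x+v}$ is larger.

\begin{lem}
\label{lem:diss}
The function $E$ is locally Lipschitz and satisfies $\dot E\le-D$ for
$t\ge t_0$.
\end{lem}

\begin{proof}
The term of $E$ with index $x$ is locally Lipschitz and of size
$O(\gamma_x^2)$, so its derivative vanishes when $\gamma_x=0$. Hence
\[
\dot E=\sum_{x:\ \gamma_x>0}m(\eta_x)f(\gamma_x)\dot\gamma_x+(c+\dot Z)\sum_xI_x,
\qquad I_x=\int_0^{\gamma_x}m'(\xi_x+s)f(s)\,ds .
\]
By \eqref{eq:H},
\[
2I_x\le\int_0^{\gamma_x}\frac{d}{ds}\big[m(\xi_x+s)f(s)\big]\,ds
=m(\eta_x)f(\gamma_x)=H_x(\gamma_x)\Phi'(\eta_x).
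\]
We use this in the terms $\dot ZI_x$, where $\dot Z\ge0$, and then apply
Lemma~\ref{lem:phase}. Since $H_x(0)=0$, the result can be written as
\begin{equation}
\label{eq:E1}
\dot E\le\sum_{x,v}\int_{\gamma_x}^{\gamma_{x+v}}
 \Phi'(\xi_x+\sigma_v+s)H_x(\gamma_x)\,ds+c\sum_xI_x .
\end{equation}
Put $M_v(\xi)=\Psi(\xi)\Phi'(\xi+\sigma_v)$. Multiply the derivative of
\eqref{eq:wave} by $\Psi$, multiply the equation in \eqref{eq:adj} by $\Phi'$,
and subtract. The terms with $g'$ cancel, leaving
\[
cm'(\xi)=\sum_v\big[M_v(\xi)-M_v(\xi-\sigma_v)\big].
\]
Since $\xi_x-\sigma_v=\xi_{x-v}$, a shift of the summation index gives
\begin{align*}
c\sum_xI_x
&=\sum_{x,v}\Big(\int_0^{\gamma_x}-\int_0^{\gamma_{x+v}}\Big)
  M_v(\xi_x+s)f(s)\,ds\\
&=-\sum_{x,v}\int_{\gamma_x}^{\gamma_{x+v}}\Phi'(\xi_x+\sigma_v+s)H_x(s)\,ds .
\end{align*}
Inserting this into \eqref{eq:E1} yields $\dot E\le-D$.
\end{proof}

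The second space dimension enters through the next estimate, which uses that
the interface is unbounded.

\begin{lem}
\label{lem:path}
For every $R>0$ there is a constant $C_R$ such that
$\min\{\gamma_x(t),1\}^4\le C_RE(t)D(t)$ whenever $t\ge t_0$ and
$|\xi_x(t)|\le R$.
\end{lem}

\begin{proof}
Choose a horizontal unit vector $v_+$ and a vertical unit vector $v_-$ with
$v_+\cdot n\ge0\ge v_-\cdot n$. Starting from $x_0=x$, put $x_{j+1}=x_j+v_+$ if
$\xi_{x_j}\le\xi_x$ and $x_{j+1}=x_j+v_-$ otherwise. This infinite path never
visits a site twice, and $|\xi_{x_j}|\le R+1$ for all $j$. Write
$a_j=\min\{\gamma_{x_j},1\}$, and let $\beta>0$ be a lower bound for both $\Phi'$
and $\Psi$ on $[-R-3,R+3]$. Then
\[
E\ge\tfrac12\beta^2\sum_ja_j^2, \qquad
D\ge\tfrac12\beta^2\sum_j(a_j-a_{j+1})^2 .
\]
The first bound follows from $f(s)\ge s$. For the second, keep only the terms
of $D$ that belong to steps $x_j\to x_{j+1}$ with $a_j\ne a_{j+1}$, and integrate
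only over $s$ between $a_j$ and $a_{j+1}$. For such $s$, \eqref{eq:H} gives
$|H_{x_j}(s)-H_{x_j}(\gamma_{x_j})|\ge\beta|s-a_j|$. Since $a_j=0$ for large $j$,
the Cauchy--Schwarz inequality now shows that
\[
a_0^2=\sum_j(a_j-a_{j+1})(a_j+a_{j+1})\le4\beta^{-2}\sqrt{ED}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:large}]
By Lemma~\ref{lem:diss}, both $E(t)$ and $\int_{t_0}^\infty D$ are at most
$E(t_0)<\infty$. Choose $\rho>0$ with $\Phi(-\rho)\le\epsilon$ and
$\Phi(\rho)\ge1-\epsilon$. Then choose $R>\rho+1$ so large that
\begin{equation}
\label{eq:R}
f(R-\rho-1)\int_{-\rho-1}^{-\rho}m>E(t_0).
\end{equation}
Since $D$ is integrable, Lemma~\ref{lem:path} provides a time $t_1\ge t_0$ at
which $\norm{\Phi'}\gamma_x\le\epsilon$ for all $x$ with $|\xi_x|\le R$. We claim
that at this time
\[
\Phi(\eta_x)\le\Phi(\xi_x)+\epsilon \qquad\text{for all } x\in\Z^2 .
\]
For $|\xi_x|\le R$ this follows from the choice of $t_1$, and for $\xi_x>R$ from
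$\Phi(\xi_x)\ge1-\epsilon$. If $\xi_x<-R$, then $\eta_x<-\rho$, since otherwise the
term of $E(t_1)$ with index $x$ would exceed $E(t_0)$ by \eqref{eq:R}. So
$\Phi(\eta_x)\le\epsilon$ in this case, and the claim holds.

It follows that $u(t_1)\le W^+(t_1)+\epsilon\le\phi(t_1)+(C_*+1)\epsilon$. We now
compare $u$ with the upper barrier of Lemma~\ref{lem:fm} that starts at $t_1$
with $z_0=(C_*+1)\epsilon$. This gives
$u(t)\le\phi(t)+C_*(C_*+2)\epsilon$ for all $t\ge t_1$. As $\epsilon$ can be
arbitrarily small,
\[
\limsup_{t\to\infty}\ \sup_x\big[u_x(t)-\phi_x(t)\big]\le0 .
\]
For the opposite bound, replace $(u,g,\Phi,\Psi,n,c)$ by
\[
\big(1-u,\ -g(1-\cdot),\ 1-\Phi(-\,\cdot),\ \Psi(-\,\cdot),\ -n,\ -c\big),
\]
which turns $\phi$ into $1-\phi$. This preserves (a)--(c), the monotonicity and
limits of $\Phi$, and the relations \eqref{eq:wave}, \eqref{eq:mu},
\eqref{eq:adj} and \eqref{eq:A}. Neither Lemma~\ref{lem:fm} nor this section uses
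the sign of $c$, so the same argument applies.
\end{proof}

\section{The Entire Solution}
\label{sec:ent}

\begin{prop}
\label{prp:ent}
Assume (HK1). Then \eqref{eq:lde} has exactly one entire solution $U$ that
satisfies \eqref{eq:back}. For every $t$ it has $0<U(t)<1$ and $\dot U(t)>0$ at
all sites, and $U(t)-\phi(t)\in\ell^\infty_0$.
\end{prop}

Fix $L>0$ such that $L\ge|x|+1+A\delta/\mu$ for all $x\in\partial\Lambda$, and put
\[
\robs(t)=4\big[\Phi(ct+L)-\Phi(ct-L)\big].
\]
This positive function vanishes at $\pm\infty$ and has integral $8L/c$. If
$w_x=\Phi(x\cdot n+ct+\vartheta)$ with $|\vartheta|\le A\delta/\mu$, then
$|\Delta w-\Delta_\Lambda w|\le\robs(t)$ on $\Lambda$. Hence the barriers of
Lemma~\ref{lem:fm} satisfy
\begin{equation}
\label{eq:obsbar}
\J_\Lambda[W^-]\le0\le\J_\Lambda[W^+] \qquad\text{if } r=\robs .
\end{equation}
This keeps solutions close to $\phi$ until the front reaches the obstacle. To
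compare two such solutions, we build the same type of barrier around one of
them.

\begin{lem}
\label{lem:lip}
There are $\epsilon_1\in(0,\delta]$, $T_1\in\R$ and $C_1>0$ with the following
property. Let $t_0\le t_1\le T_1$, and let $u$ and $w$ solve \eqref{eq:lde} on
$[t_0,t_1+1]$, with $\norm{w(t)-\phi(t)}\le\epsilon_1$ on this interval. If
$u(t_0)\le w(t_0)+\epsilon$ with $0\le\epsilon\le\epsilon_1$, then
$u(t)\le w(t)+C_1\epsilon$ for $t_0\le t\le t_1$.
\end{lem}

\begin{proof}
Subtracting the equations for $w$ and $\phi$ gives
\[
\norm{\dot w(t)-\dot\phi(t)}\le\big(8+\max_{[-1,2]}|g'|\big)\epsilon_1+\robs(t).
\]
Choose $\epsilon_1$ and $T_1$ so that the right side is at most $c\mu/A$ for
$t\le T_1+1$. In particular $\epsilon_1\le c\mu/A$. Put
$z(t)=\epsilon e^{-\mu(t-t_0)}$ and $\tau(t)=t+\frac Ac\int_{t_0}^tz$, so that
$0\le\tau-t\le A\epsilon/(c\mu)\le1$. For $t_0\le t\le t_1$ and some $s$ within
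$2\delta$ of $\Phi(x\cdot n+c\tau)$, we obtain
\[
\J_\Lambda[w(\tau)+z]_x=z\Big[\frac Ac\dot w_x(\tau)-\mu-g'(s)\Big]
\ge z\big[A\Phi'(x\cdot n+c\tau)-2\mu-g'(s)\big]\ge0
\]
by \eqref{eq:A}. Thus $u(t)\le w(\tau(t))+z(t)$. The claim follows because
$\norm{\dot w}\le c\norm{\Phi'}+c\mu/A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:ent}]
\emph{Existence.} Put $\omega(t)=C_*\int_{-\infty}^t\robs$, and decrease $T_1$
until $\omega(T_1+1)\le\epsilon_1$. For integers $k\ge-T_1$, let $u^{(k)}$ solve
\eqref{eq:lde} with $u^{(k)}(-k)=\phi(-k)$. It takes values in $[0,1]$ and hence
exists for all $t\ge-k$. By \eqref{eq:obsbar} and Lemma~\ref{lem:fm} on $[-k,t]$
with $z_0=0$,
\[
\norm{u^{(k)}(t)-\phi(t)}\le\omega(t), \qquad -k\le t\le T_1+1 .
\]
For $j>k$ this gives $\norm{u^{(j)}(-k)-u^{(k)}(-k)}\le\omega(-k)$. Applying
Lemma~\ref{lem:lip} in both orders, we get
$\norm{u^{(j)}(t)-u^{(k)}(t)}\le C_1\omega(-k)$ on $[-k,T_1]$. So $u^{(k)}$
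converges in $\ell^\infty(\Lambda)$, locally uniformly on $(-\infty,T_1]$. The
limit $U$ solves \eqref{eq:lde}, takes values in $[0,1]$, satisfies
\eqref{eq:back} and extends to an entire solution. By Lemma~\ref{lem:loc}, each
$u^{(k)}(T_1)-\phi(T_1)$ lies in the closed subspace $\ell^\infty_0$. Hence
$U(t)-\phi(t)\in\ell^\infty_0$ for $t=T_1$, and then for all $t$.

\emph{Uniqueness and monotonicity.} Let $U$ and $\tilde U$ be any two entire
solutions with \eqref{eq:back}, and let $h\ge0$. Choose $t_1\le T_1$ with
$\norm{U(t)-\phi(t)}\le\epsilon_1$ for $t\le t_1+1$. Since $\phi$ increases in
time, we have $\tilde U(t_0-h)\le U(t_0)+o(1)$ uniformly on $\Lambda$ as
$t_0\to-\infty$. Lemma~\ref{lem:lip} then gives $\tilde U(t-h)\le U(t)$ for
$t\le t_1$, and Lemma~\ref{lem:cmp} extends this to all $t$. Taking $h=0$ and
exchanging the two solutions proves uniqueness. Taking $\tilde U=U$ shows that
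$\dot U\ge0$.

By \eqref{eq:back}, $U$ is not an equilibrium, so $\dot U(t)\ne0$ for every $t$.
Lemma~\ref{lem:cmp} with $w=\dot U$ and $b=g'(U)$ now gives $\dot U_x(t)>0$ for
all $x$ and $t$. This also makes the bounds $0\le U\le1$ strict.
\end{proof}

\section{Proof of Theorem \ref{thm:obs}}
\label{sec:pmr}

Let $U$ be given by Proposition~\ref{prp:ent}. It remains to prove
\eqref{eq:fwd} and \eqref{eq:space}. We first show that if $U$ tends to $1$ at
every site, then it does so at an integrable rate next to the obstacle.

\begin{lem}
\label{lem:rate}
If $U_x(t)\to1$ as $t\to\infty$ for every $x\in\Lambda$, then
$\int_0^\infty(1-U_x)\,dt<\infty$ for every $x\in\partial\Lambda$.
\end{lem}

\begin{proof}
Choose $t_0$ with $\int_{t_0}^\infty\robs\le\delta/2$. The inequality
$U(t_0)\ge\phi(t_0)-\delta/2$ fails at only finitely many sites. Since $U$
increases to $1$, there is $h\ge0$ with $U(t_0+h)\ge\phi(t_0)-\delta/2$ on all of
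$\Lambda$. By \eqref{eq:obsbar} with $z_0=\delta/2$, we have $U(t+h)\ge W^-(t)$ for
$t\ge t_0$. For $x\in\partial\Lambda$ this gives
\[
1-U_x(t+h)\le1-\Phi(ct-L)+z(t),
\]
which is integrable on $[t_0,\infty)$ by Proposition~\ref{prp:wave} and
Lemma~\ref{lem:fm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
By monotonicity, $V_x=\lim_{t\to\infty}U_x(t)$ exists. Then $\dot U_x(t)$ tends to
$[\Delta_\Lambda V]_x+g(V_x)$, which must be zero because $U_x$ is bounded. By
\eqref{eq:back} we have $V\ge U(t)\ge\phi(t)-\delta/2$ for some $t$, so
$V>1-\delta$ on a half-plane. Proposition~\ref{prp:stat} gives $V\equiv1$.

Now fill in the obstacle by setting $u=U$ on $\Lambda$ and $u=1$ on $\Kobs$. Only
the edges between $\partial\Lambda$ and $\Kobs$ contribute to $\J[u]$, so
\[
\norm{\J[u](t)}\le4\sum_{x\in\partial\Lambda}\big(1-U_x(t)\big).
\]
By Lemma~\ref{lem:rate}, $u$ has property (a) of Proposition~\ref{prp:large}.
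Properties (b) and (c) follow from Proposition~\ref{prp:ent}. This proves
\eqref{eq:fwd}.

Finally, let $\epsilon>0$. By \eqref{eq:back} and \eqref{eq:fwd}, there is $T$
such that $|U_x(t)-\phi_x(t)|\le\epsilon$ for all $x$ when $|t|\ge T$. By
Lemma~\ref{lem:loc}, the same bound holds for $|t|\le T$ once $|x|$ is large.
This proves \eqref{eq:space}.
\end{proof}

\section{Discussion}
\label{sec:disc}

Condition (HK2) and the waves in directions other than $n$ are used only in
\S\ref{sec:spread}. Under (Hg), (HK1) and (H$\Phi)_n$ for the incoming direction
alone, we have therefore shown that \eqref{eq:fwd} holds if and only if
$U_x(t)\to1$ at every site. Whether this pointwise limit can fail when waves
are pinned in other directions is a question raised in \cite[\S9]{HHV}, and we
do not settle it.

The argument bypasses the spectral condition $(HS)_{\zeta_*}$ and makes no claim
about its validity. It also gives no rate of convergence in \eqref{eq:fwd}.
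Since it relies on the positivity of $\Phi'$ and $\Psi$, it does not replace the
methods of \cite{HHVstab} for systems without a comparison principle.

\end{document}
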